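\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Heteroclinic connections and chaotic transport in a symmetric Caldera potential at all energies above an explicit threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a symmetric Caldera potential with three index-1 saddles, heteroclinic connections between upper and lower periodic orbits have been detected numerically at the energy $E=2.821$. We prove that such connections exist at every energy $E\ge 2.8$. We also prove that the transport is chaotic, that each branch of the unstable manifold of the lower periodic orbit reaches all four exits, and that all sixteen entrance--exit pairs are realized by open sets of trajectories. The same holds for the classical Caldera above an explicit energy. The proofs use no numerical integration.
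\end{abstract}

\section{Introduction}

The Caldera potential energy surface (PES) goes back to Carpenter \cite{carp}, and the polynomial form used here is that of \cite{collins}. Its central region communicates with infinity through two upper and two lower channels. It is the standard model for dynamical matching, the tendency of a trajectory that enters by an upper channel to leave by the diagonally opposite one. Numerical studies attribute the loss of matching to heteroclinic connections between unstable periodic orbits (UPOs) \cite{kw,kgw}. For the symmetric PES, Geng et al.\ \cite{geng} observed complete matching when there is a central minimum, and its breakdown after the pitchfork bifurcation that leaves three saddles.

The closest work to ours is that of Katsanikas, Agaoglou, Wiggins and Mancho \cite{kawm}. Using Lagrangian descriptors for one three-saddle PES at one energy, they proposed a mechanism in two parts. First, the unstable manifold of an upper UPO meets the stable manifold of the lower UPO. Second, the two branches of the unstable manifold of the lower UPO lead to the two lower exits.

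We know of no proof of either part. Rigorous results on connecting orbits include the geometric constructions for the monkey saddle and the H\'enon--Heiles potential \cite{rod,cpr}, and computer-assisted proofs at a fixed energy in celestial mechanics \cite{wz}. The theorem of \cite{dksS} treats energies slightly above a critical level whose saddles enclose a well, so it does not apply to a PES without a minimum. For other potentials with four channels there is numerical evidence that the exit basins share their boundaries \cite{zotos}.

In this paper we prove that the connections in both parts exist on an explicit set of parameters and energies. The set contains the case of \cite{kawm} and all higher energies. We then show that the second part is incomplete: the lower UPO has homoclinic tangles, so the branch along which a trajectory leaves it does not determine the exit. Our barrier and shooting arguments follow the tradition of Wa\.zewski, Conley and \cite{rod,cpr}, and the use of the Jacobi metric for brake orbits goes back to Seifert \cite{seifert}. The step that gives the heteroclinic connections is Lemma \ref{simple}, which shows that a bounded trajectory without self-intersections converges to a periodic orbit.

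Section \ref{model} sets up the model. Section \ref{phase} states and proves the main theorem, and section \ref{concl} contains the conclusions. The explicit inequalities are verified in Appendix \ref{app}.

\section{Model}\label{model}

We consider $H=\frac12(p_x^2+p_y^2)+V(x,y)$ at energy $E>0$, where
\begin{equation}
V=c_1(x^2+y^2)+c_2y-c_3(x^4+y^4-6x^2y^2),\qquad c_1,c_2>0>c_3 .
\end{equation}
The case of \cite{kawm} is $(c_1,c_2,c_3)=(0.4,3,-0.3)$ and $E=2.821$. Its upper saddles have energy $2.321$.

We measure lengths in units of $L=(E/|c_3|)^{1/4}$ and time in units of $L/\sqrt{2E}$, and put
\[
\alpha=\frac{c_1}{\sqrt{|c_3|E}},\qquad g=\frac{c_2}{2|c_3|^{1/4}E^{3/4}},\qquad X=x^2,\quad Y=y^2,\quad r^2=X+Y .
\]
The equations of motion and the energy relation become
\begin{gather}
\ddot x=qx,\quad q=6Y-2X-\alpha,\qquad \ddot y=y(6X-2Y-\alpha)-g,\label{eom}\\
\dot x^2+\dot y^2=K:=K_0(y)+X(6Y-X-\alpha),\qquad K_0=1-2gy-\alpha Y-Y^2 .\label{energy}
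\end{gather}
Throughout we assume
\begin{equation}\label{adm}
g=0.94\,\theta,\qquad 0<\theta\le1,\qquad 0<\alpha\le0.15+0.29\,\theta .
\end{equation}

Table \ref{tab} lists cases in which (\ref{adm}) holds. In its last two rows $\alpha\le0.15$ and $g\le0.94$. In the first row $g\le0.94$, and the arithmetic--geometric mean inequality gives
\[
\alpha^3=\frac{4c_1^3g^2}{|c_3|c_2^2}\le0.084\,\theta^2\le27(0.15)(0.145\,\theta)^2\le(0.15+0.29\,\theta)^3 .
\]

\begin{table}[htbp]\centering
\caption{Parameters and energies that satisfy (\ref{adm}).}\label{tab}
\begin{tabular}{lll}\hline
PES & Parameters & Energies\\\hline
Three saddles & $0<c_1\le0.4,\ c_2=3,\ c_3=-0.3$ & $E\ge2.8$\\
Classical & $c_1=5,\ c_2=3,\ c_3=-0.3$ & $E\ge3704$\\
General & $c_1,c_2>0>c_3$ & $E\ge\max\Big\{\frac{c_1^2}{0.0225|c_3|},\ \frac{(c_2/1.88)^{4/3}}{|c_3|^{1/3}}\Big\}$\\\hline
\end{tabular}
\end{table}

We will use four elementary properties.

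\emph{There are no equilibria on the energy surface.} The zeros of $K_0$ are simple, since $K_0$ is concave and $K_0(0)=1$. At a critical point of $K$ with $x\ne0$ we have $q=0$ and $g=y(16Y-4\alpha)$. Hence $|y|<\frac12$ and $r<1$, and Euler's identity gives $K=1-\frac12\alpha r^2-\frac32gy>0$.

\emph{There are four channels.} Since $K=1-r^4+8XY-\alpha r^2-2gy$, the region $K\ge0$ misses the axes for $r\ge2$, and $|xy|\to\infty$ as $r\to\infty$ in it. A trajectory \emph{exits} through a channel if $r\to\infty$ in the corresponding quadrant at the end of its interval of existence. It \emph{enters} through the channel if this holds in backward time.

\emph{The upper right channel has two walls.} $K$ is a concave quadratic in $X$ with $\partial K/\partial X=q$. On the curve $q=0$ we have $K\ge K_0\ge0.0238$ for $0\le y\le0.45$, and
\begin{equation}\label{ridge}
K\ge K|_{X=2Y}=1-2gy-3\alpha Y+7Y^2\ge(1-\theta)+0.16\,\theta\qquad(y\ge0.45).
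\end{equation}
It suffices to check (\ref{ridge}) for $\theta=0,1$ and the largest $\alpha$. For $\theta=1$ the polynomial exceeds $0.165$ at $y=0.48$, its slope there has modulus below $0.06$, and its second derivative exceeds $14$. Thus in the first quadrant the curve $K=0$ consists of two disjoint graphs over $y$: the \emph{top wall}, where $q>0$, and the \emph{right wall}, where $q<0$.

\emph{The flow is reversible and symmetric under $x\mapsto-x$.} A trajectory retraces its path after a \emph{brake point}, that is, a point of zero velocity. Two trajectories that are tangent in configuration space have the same path. A trajectory cannot touch $y=0$ from above without crossing it, because $\ddot y=-g<0$ there.

\section{Phase Space Mechanism for Matching, Non-matching and Chaotic Transport}\label{phase}

The \emph{lower UPO} $\gamma_0$ is the oscillation on the invariant axis $x=0$. For the three-saddle PES it is the Lyapunov orbit of the lower saddle. By an \emph{upper right UPO} we mean a Lyapunov unstable periodic orbit in the open first quadrant that oscillates between the top wall and the right wall, along an arc on which $x$ increases and $y$ decreases. Such an orbit spans the upper right channel. Upper left UPOs are the mirror images.

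\begin{theorem}\label{main}
Assume (\ref{adm}).
\begin{enumerate}
\item[(a)] $\gamma_0$ is hyperbolic. Each branch of its unstable manifold $W^u$ contains a trajectory that exits through the lower channel on its own side, and one that exits through the upper channel on that side. Neither crosses $x=0$.
\item[(b)] There are infinitely many heteroclinic trajectories from upper right UPOs to $\gamma_0$, and likewise on the left.
\item[(c)] $\gamma_0$ has mirror-image homoclinic loops $\Gamma_R\subset\{x>0\}$ and $\Gamma_L\subset\{x<0\}$, along which $W^u$ crosses the stable manifold $W^s$ topologically. The flow has a compact invariant set of positive topological entropy. Each branch of $W^u$ contains trajectories that exit through each of the four channels.
\item[(d)] Choose any entrance channel, any exit channel and any finite word, possibly empty, in $\Gamma_L,\Gamma_R$. A nonempty open set of trajectories enters through the first channel, follows the loops in the given order as closely as we wish, and exits through the second. Every point of $W^s$ lies on the boundary of all four exit basins.
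\end{enumerate}
\end{theorem}

In particular, matching and non-matching trajectories both have positive measure.

\subsection{From the lower UPO to the exits}

We need two lemmas, which are proved in Appendix \ref{app}. The first gives criteria for exit. Put $F=xy$, $\Pi=\dot F/r^2$ and, with $u_+=\max(u,0)$,
\[
\Lambda(F)=(1-\theta)\,\frac{2(\frac12-F)_+^2}{F}+\theta\,\frac{8(\frac38-F)_+^2}{3F}.
\]

\begin{lemma}\label{exit}
(a) A trajectory in the first quadrant with $F\ge0.243$, $\dot F>0$ and $\Pi^2>\Lambda(F)$ keeps $\dot F>0$ and exits through the upper right channel. In particular this holds if $F\ge\frac12$ and $\dot F>0$.

(b) A trajectory in the fourth quadrant stays there and exits through the lower right channel if $x-y\ge2$ and $\dot x-\dot y>0$. The same holds if it passes through $(0.25,-0.7)$ with $\dot x>0>\dot y$.
\end{lemma}

It follows that the four exit basins are open, and that trajectories which start near $\gamma_0$ and do not exit stay in a fixed compact set.

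The second lemma controls $W^u$ at a finite distance from the axis. For $x>0$, the ratio $\rho=\dot x/x$ obeys $\dot\rho=q-\rho^2$. With $X=0$ this is the Riccati form of the variational equation of $\gamma_0$. Define
\[
\lambda_+(y)=\begin{cases}0.6-1.1y,&y\le0,\\0.6-1.44y,&0\le y\le\frac5{12},\\0,&y\ge\frac5{12},\end{cases}
\qquad
\lambda_-(y)=\begin{cases}0,&y\le-0.7,\\-y(0.7+y),&-0.7\le y\le0,\\-y,&y\ge0.\end{cases}
\]
Take $P_+=(x_+,y_+)=(0.54,0.45)$ and $P_-=(x_-,y_-)=(0.25,-0.7)$, and set
\[
w_\pm=\frac{x}{x_\pm}\exp\Big(-\int_{y_\pm}^y\lambda_\pm\Big),\qquad N_\pm=\{0\le w_\pm\le1,\ K\ge0\}.
\]
We omit the sign when a statement holds for both. Note that $\dot w/w=\rho-\lambda\dot y$. We use the cone condition
\begin{equation}\label{cone}
\lambda\dot y<\rho<R:=\sqrt{2(1+1.2|y|)^2-\alpha-X}.
\end{equation}

\begin{lemma}\label{barrier}
The following hold over $N$, including $X=0$. Derivatives are one-sided at the break points of $\lambda$ and $R$.
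\begin{enumerate}
\item[(a)] If $\rho=\lambda\dot y$, then $\frac{d}{dt}(\rho-\lambda\dot y)>0$.
\item[(b)] If $\rho=R$, then $\frac d{dt}(R-\rho)>0$.
\item[(c)] Under (\ref{cone}), $\dot y\neq0$ at $y=0$. In $N_-$, $\dot y\ne0$ for all $y\in[-0.7,0]$.
\item[(d)] A trajectory in $N_+$ that has $x>0$, satisfies (\ref{cone}) and crosses $y=0$ upwards has $\dot y^2>(1-2X)K_0>0$ up to and including the time when it reaches $y=0.45$ or leaves $N_+$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Lemma \ref{barrier}(a,b), the period map of the Riccati equation, based at a turning point of $\gamma_0$, sends $[0,R]$ into its interior. So there is a periodic solution $\rho_*$ that satisfies (\ref{cone}). Since $\oint\rho_*\,dt>\oint\lambda\,dy=0$, the orbit $\gamma_0$ is hyperbolic with positive multipliers, and $\rho_*$ gives its unstable direction.

Let $W^u_R$ be the branch that starts in $x>0$. Its trajectories satisfy (\ref{cone}) near $\gamma_0$, and hence for as long as they stay in $N$. By Lemma \ref{barrier}(a) and compactness, $\dot w/w$ has a positive lower bound there. Each trajectory therefore reaches $w=1$ transversally in finite time.

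These trajectories form a circle, which we lift to a parameter $a\in\mathbb R$. By Lemma \ref{barrier}(c), the polar angle $\varphi$ of $(\dot y,y)$ lifts continuously up to $w=1$, and it crosses multiples of $\pi$ only upwards. Its value $\varphi_e(a)$ at $w=1$ changes by $2\pi$ around the circle, as it does around $\gamma_0$.

Consider $N_+$. Choose an interval $[a_0,a_1]$ with $\varphi_e(a_0)=0$, $\varphi_e(a_1)=\pi$ and $0<\varphi_e<\pi$ in between. Let $z_a(t)$ be the corresponding trajectories, with $t=0$ at $\varphi=0$. The largest value of $y$ between $t=0$ and $w=1$ is continuous in $a$. It is $0$ at $a_0$, and it exceeds $0.45$ at $a_1$ by Lemma \ref{barrier}(d). Let $a_P$ be the last parameter at which it equals $0.45$. Since $\dot y>0$ at that height, $z_{a_P}$ leaves $N_+$ exactly at $P_+$. By (\ref{cone}), $\dot x>0$ on the way.

At $P_+$ we have $K_0\ge0.0238$, $\dot y^2>0.4168K_0$ and $\dot x^2<0.5832K_0+0.27$. Hence $\dot y>0.186\,\dot x$, and
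\[
\dot F^2-XK=\dot x\,(0.486\,\dot y-0.0891\,\dot x)>0 .
\]
Moreover $F=0.243$ and $K\ge1.22825-0.4941\alpha-0.9g$, so
\[
\Pi^2>\frac{XK}{r^4}\ge1.37(1-\theta)+0.196\,\theta>0.544(1-\theta)+0.192\,\theta\ge\Lambda(0.243).
\]
By Lemma \ref{exit}(a), $z_{a_P}$ exits through the upper right channel, with $\dot F>0$ for all $t\ge0$.

The same shooting argument in $N_-$, with $\varphi_e\in[\pi,2\pi]$ and Lemma \ref{barrier}(c), gives a trajectory through $P_-$ with $\dot x>0>\dot y$. Lemma \ref{exit}(b) applies to it. The left branch follows by symmetry.
\end{proof}

\subsection{Heteroclinic connections}

Away from brake points, trajectories are geodesics of the Jacobi metric $K(dx^2+dy^2)$, with length element $K\,dt$. The quartic part of $V$ is harmonic, so $\Delta K=-4\alpha$ and the Gaussian curvature is
\begin{equation}\label{curv}
\frac{|\nabla K|^2-K\Delta K}{2K^3}\ge\frac{2\alpha}{K^2}>0 .
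\end{equation}

\begin{lemma}\label{simple}
Let a trajectory $z=(x,y)$ be bounded and injective on $[0,\infty)$. Then its $\omega$-limit set $\Omega$ is a single periodic orbit. This orbit oscillates between two brake points and has no pair of conjugate points strictly between them.
\end{lemma}

\begin{proof}
Let $\zeta$ be a trajectory in $\Omega$, and take a compact segment of it without brake points. It is a limit of pairwise disjoint segments of $z$. Write these as graphs in normal coordinates along $\zeta$. The difference of two of them has constant sign, so a subsequence of normalized differences converges to a nontrivial Jacobi field that is nonnegative. By Sturm's theorems the segment has no interior pair of conjugate points, and by (\ref{curv}) its Jacobi length is bounded independently of the segment.

If $\zeta$ had no brake point on a half-line of time, then $\int K\,dt$ would converge there. Its velocity would tend to zero and it would accumulate at an equilibrium, which is impossible. So $\zeta$ brakes twice and is periodic.

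The path of $\zeta$ is an embedded arc that is disjoint from $z$. Indeed, a transversal crossing with itself or with $z$ would produce a self-intersection of $z$. A tangential self-contact cannot occur between consecutive brake points, and a tangency with $z$ would make $z$ periodic.

Let $U$ be the component of $\{K>0\}$ that contains $z(t)$ for $t>0$. It is simply connected because $K$ is superharmonic. The arc $\zeta$ cuts $U$ into two components. Let $D_\zeta$ be the one that does not contain $z$. It meets no path of $\Omega$, so it is a component of the complement of these paths in $U$, and its boundary in $U$ is $\zeta$. Distinct orbits therefore give disjoint nonempty open sets, and $\Omega$ contains only countably many orbits.

By Sierpi\'nski's theorem \cite{sierp}, a compact connected metric space that is a countable union of disjoint nonempty closed sets consists of just one of them. Hence $\Omega$ is a single orbit.
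\end{proof}

Consider trajectories that start on the positive $x$-axis with $\dot y>0$. Call one \emph{direct} if for $t>0$ it stays in the open first quadrant, has no self-intersection, and exits. This is an open condition: embeddings of a compact interval are stable, and $F$ increases strictly once it has passed $\frac12$.

\begin{proposition}\label{het}
If a continuous path of such trajectories contains one that is direct and one that is not, then it contains one that converges to an upper right UPO.
\end{proposition}

\begin{proof}
Let $z$ correspond to a boundary point of the set of direct parameters. It stays in the closed quadrant, so it does not touch the axes for $t>0$. It has no brake point and is not periodic, since otherwise it would return to $y=0$. Any self-intersection would therefore be transversal and would persist for nearby direct trajectories. So $z$ is injective. If it were unbounded it would exit, by Lemma \ref{exit}(a), and be direct. By Lemma \ref{simple}, $z$ converges to a periodic orbit $\gamma$. This orbit lies in the closed quadrant, and hence in the open one. It is unstable, because the time reversal of $z$ leaves it.

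Let $0$ and $T$ be consecutive brake times of $\gamma$. The action $\frac12\int(\dot x^2+\dot y^2+K)\,dt$ of a curve in $\{K>0\}$ is at least its Jacobi length, with equality under (\ref{energy}). Since there are no conjugate points, the second variation
\[
I(\xi_1,\xi_2)=\int_0^T\big(\dot\xi_1^2+\dot\xi_2^2+\tfrac12K_{xx}\xi_1^2+\tfrac12K_{yy}\xi_2^2+24xy\,\xi_1\xi_2\big)\,dt
\]
is nonnegative for compactly supported variations, and by density on $H^1_0(0,T)$.

The velocity of $\gamma$ solves the variational equation and vanishes at both ends, so $I(\dot x,\dot y)=0$. Thus
\[
0\le I(|\dot x|,-|\dot y|)=-24\int_0^Txy\,(|\dot x\dot y|+\dot x\dot y)\,dt\le0 .
\]
It follows that $\dot x\dot y\le0$, and that $(|\dot x|,-|\dot y|)$ minimizes $I$ and so solves the variational equation. It agrees with $\pm(\dot x,\dot y)$ on some interval, and therefore everywhere. After reversing time if necessary, $x$ increases and $y$ decreases on $[0,T]$. Then $q\ge0$ at the first brake point and $q\le0$ at the second, so $\gamma$ joins the top wall to the right wall.
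\end{proof}

The trajectory $z_{a_P}$ is direct, while $z_{a_1}$ returns to $y=0$. Hence some $z_a$ runs from $\gamma_0$ to an upper right UPO. Its time reversal is the connection required in the first part of the mechanism of \cite{kawm}.

\subsection{Homoclinic loops}

\begin{proposition}\label{hom}
For some $b\in(a_P,a_1)$, the trajectory $z_b$ brakes on the right wall and is homoclinic to $\gamma_0$. The manifolds $W^u$ and $W^s$ cross topologically along it.
\end{proposition}

\begin{proof}
Every $z_a$ with $a\in[a_P,a_1]$ reaches $y=0.45$ with $\dot x,\dot y>0$ on the way. Let $\tau(a)$ be the first positive time at which $y\dot x=0$. Let $B$ be the set of $a\in[a_P,a_1]$ for which this time exists and $\dot y(\tau)<0$. For these parameters $\dot F(\tau)<0$.

The set $B$ is relatively open, because $y$ or $\dot x$ vanishes transversally at $\tau$. Indeed, if $y>0$ and $\dot x=\ddot x=0$ there, then $\dddot x=12xy\dot y<0$, which forces $\dot x<0$ just before $\tau$. By (\ref{cone}), $a_1\in B$. Parameters near $a_P$ are not in $B$, since for them $\dot F>0$ always. So $b=\inf B$ lies in $(a_P,a_1)$, and $b\notin B$.

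Take $a_n\to b$ in $B$ with $\tau(a_n)\to T\le\infty$. Before time $T$, the trajectory $z_b$ has $\dot x\ge0$, $y\ge0$ and $F\le\frac12$. If $\tau(b)$ did not exist, then $T=\infty$ and $x$ would increase to a finite limit. On the $\omega$-limit set $x$ would be constant, so $q=0$ and $y$ would be constant too, giving an equilibrium. Hence $t_0=\tau(b)\le T$ exists. As $b\notin B$, at $t_0$ we have $\dot y\ge0$, $y>0$ and $\dot x=0$.

Suppose that $\dot y(t_0)>0$. Then $t_0<T$, so $\dot x$ has a minimum at $t_0$ and $q=0$ there. We claim that $y(t_0)\ge0.45$. If not, $y$ has an earlier local minimum in $(0,0.45)$. At that minimum $\ddot y\ge0$ gives
\[
h:=\dot x^2+X^2+\alpha X=K_0+6XY\ge1-gy>0.57 .
\]
Since $\dot h=12Yx\dot x\ge0$, at $t_0$ we get $36Y^2=(2X+\alpha)^2\ge4h>2.28$. Thus $y>0.5$, a contradiction.

At $t_0$ we therefore have $0.28\le F\le\frac12$ and $k:=x/y\in[1.38,\sqrt3]$. By (\ref{ridge}),
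\[
\Pi^2=\frac{k^3K}{F(1+k^2)^2}\ge0.62K\ge0.62(1-\theta)+0.099\,\theta>\Lambda(0.28)\ge\Lambda(F).
\]
The strict conditions of Lemma \ref{exit}(a) then hold for $z_{a_n}$ at time $t_0<\tau(a_n)$ when $n$ is large. This contradicts $\dot F(\tau(a_n))<0$. So $t_0$ is a brake time, and $z_b$ is homoclinic by reversibility. Since $\ddot x(t_0)\le0$, the brake point is on the right wall.

Near this point, $\{\dot x=0\}$ is a transversal section with coordinates $(y,\dot y)$. The trajectories $z_a$ meet it in an analytic arc $C\subset W^u$. By the definition of $b$ and analyticity, $\dot y$ changes sign along $C$. The image $C'$ of $C$ under $\dot y\mapsto-\dot y$ lies in $W^s$. If $C$ is an analytic graph $\dot y=f(y)$, then $f$ changes sign and $C$ crosses $C'$. Otherwise $C$ is a graph $y=f(\dot y)$. The odd function $f(\dot y)-f(-\dot y)$ then either changes sign or vanishes identically. It remains to exclude $C=C'$.

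Choose closed curves $c^u$ and $c^s$ near $\gamma_0$ in the right branches of $W^u$ and $W^s$, each meeting every trajectory of its branch once and transversally. If $C=C'$, there is a maximal open arc $J\subset c^u$ that flows injectively into $c^s$ with continuous transit time. The form $\dot x\,dx+\dot y\,dy$ is closed on $W^u$. By Stokes' theorem, the actions $\int K\,dt$ of these transits are bounded. The transits lie in a compact set without equilibria, so their times are bounded too.

An endpoint of $J$ would therefore also flow into $c^s$, and analyticity of the two manifolds would extend $J$ past it. Hence $J=c^u$, and every trajectory of $W^u_R$ is homoclinic. This contradicts Theorem \ref{main}(a).
\end{proof}

\subsection{Transport between the channels}

\begin{proof}[Proof of Theorem \ref{main}(b)--(d)]
Let $\Gamma_R=z_b$, and let $\Gamma_L$ be its mirror image. Burns and Weiss \cite{bw} proved that a topological crossing of the stable and unstable manifolds of a hyperbolic periodic point of a surface diffeomorphism implies positive topological entropy. Their construction takes place near the homoclinic orbit, so it applies to the return map of our flow along $\gamma_0\cup\Gamma_R$.

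Next, linearize the return map at $\gamma_0$ by the Hartman--Grobman theorem. If a short path has points on both sides of $W^s$, its forward images contain subpaths that run arbitrarily close to any given compact arc of either branch of $W^u$. Taking the arc $C$ or its mirror image, we obtain a subpath that follows $\Gamma_R$ or $\Gamma_L$ and again has points on both sides of $W^s$. This can be repeated along any word. At the end we can approach any of the four trajectories of part (a), and the exit basins are open.

Starting from $C$ or its mirror image, this completes (c). Starting from an arbitrarily short path through a point of $W^s$, it shows that this point is on the boundary of all four basins, as in the argument of Kennedy and Yorke \cite{ky}. By (a) and reversibility, $W^s$ contains trajectories that enter through each channel. Entering is an open condition, so (d) follows.

For (b), start from $C$, follow $\Gamma_L$ $n$ times, and then approach the arc $\{z_a:a_P\le a\le a_1\}$. Proposition \ref{het} applies to the resulting path in $W^u$. A trajectory from $\gamma_0$ to an upper right UPO follows $\Gamma_L$ only finitely often, so letting $n$ grow gives infinitely many of them. Time reversal and reflection finish the proof.
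\end{proof}

\section{Conclusions}\label{concl}

For the three-saddle Caldera of \cite{kawm}, heteroclinic connections from upper UPOs to the lower UPO exist at every $E\ge2.8$, as do the routes from the lower UPO to both lower exits. They belong to a homoclinic tangle that links every entrance to every exit. The same structure is present in the classical Caldera at high energy, so neither stretching nor a bifurcation of critical points is needed for matching to fail.

Three questions remain open. We have not treated the energies $2.321<E<2.8$. We have not proved that the upper UPO is unique or hyperbolic, so it is identified by its geometry and not by continuation of the Lyapunov family of the upper saddle. Finally, we show that every branching fraction is positive, but we do not estimate its size.

\appendix
\section{Appendix: the explicit inequalities}\label{app}

We write $\eta=-y$. The parameters $(\alpha,g)$ lie in the quadrilateral with vertices $(0,0)$, $(0.15,0)$, $(0.44,0.94)$ and $(0,0.94)$. An inequality that is affine in $(\alpha,g)$ needs to be checked only at these points.

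\subsection{Proof of Lemma \ref{exit}(a)}

The quantity $\Pi$ is a velocity component in Levi-Civita coordinates. By (\ref{eom}) and (\ref{energy}),
\[
r^4\dot\Pi=r^2(y\ddot x+x\ddot y)-2FK=F\psi,\qquad \psi=6r^4-16F^2-2+g(3Y-X)/y .
\]
Put $x=\sqrt F e^{u}$, $y=\sqrt F e^{-u}$, $\beta=\sinh2u$ and $T=3e^{-u}-e^{3u}$. While $\dot F>0$,
\[
\frac{d\Pi^2}{dF}=\frac{\psi}{4F^2(1+\beta^2)^{3/2}},\qquad \psi=24F^2\beta^2+8F^2-2+g\sqrt F\,T .
\]
Since $dT/d\beta=-3e^u$ and $d^2T/d\beta^2=-3/(e^u+e^{-3u})\ge-2$, we have $T\ge2-3\beta-\beta^2$.

We claim that $d\Pi^2/dF\ge\Lambda'(F)$ for $F\ge0.243$. Both sides are affine in $\theta$, and the case $\theta=0$ follows from $\psi\ge8F^2-2$.

For $\theta=1$ and $F\le\frac38$, it suffices that $\psi+(\frac32-\frac{32}3F^2)(1+\frac32\beta^2)\ge0$. This expression is at least
\[
\big(8F^2+\tfrac94-g\sqrt F\big)\beta^2-3g\sqrt F\,\beta+\big(2g\sqrt F-\tfrac83F^2-\tfrac12\big).
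\]
The last bracket is concave in $F$ and exceeds $0.269$ at both ends of $[0.243,\frac38]$. The first bracket minus $7.4F$ is decreasing there, and is positive at $\frac38$. Since $9g^2<4(7.4)(0.269)$, the discriminant is negative.

For $\theta=1$ and $F\ge\frac38$ we have $\psi\ge0$, because $\psi/\sqrt F$ increases with $F$ at fixed $\beta$.

Thus $\Pi^2-\Lambda(F)$ does not decrease. So $\Pi$ stays above a positive constant, $\dot F\ge2\Pi F$, and the trajectory exits. \qed

\subsection{Proof of Lemma \ref{exit}(b)}

Put $s=x+\eta$ and $d=|x-\eta|\le s$. Then
\[
\ddot s=s(s^2-3d^2-\alpha)+g,\qquad K\le1+\tfrac14(s^4+d^4)-\tfrac32s^2d^2-\tfrac\alpha2(s^2+d^2)+g(s+d).
\]
Suppose that $s\ge1.45$ and $\ddot s\le0$. Then $d^2\ge d_*^2:=s^2/3+\delta$, where $\delta=(g/s-\alpha)/3$, and $s/2\le d_*\le0.661s$. The bound for $K$ decreases in $d$ on $[s/2,s]$. At $d_*$ it equals
\[
1-\tfrac29(s^4+\alpha s^2)+g(\tfrac59s+d_*)+\tfrac14\delta^2-\tfrac12\alpha\delta .
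\]
Therefore
\begin{equation}\label{kstar}
K_*(s):=1.04-\tfrac29(s^4+\alpha s^2)+1.22gs\ge0 .
\end{equation}
This fails for $s\ge2$. So $\ddot s>0$ there, which proves the first assertion.

Now start at $P_-$ with $\dot x,\dot\eta>0$, so that $\dot s^2>K$. Put $u=s-\frac14$. As long as $x,\eta\ge\frac14$ and $\dot s>0$, the acceleration $\ddot s$ is at least its value at $(x,\eta)=(\frac14,u)$. Integration gives
\begin{align*}
\dot s^2\ge\Psi(u)&:=K(\tfrac14,-u)+\tfrac12\int_{0.7}^u(6v^2-\tfrac18-\alpha)\,dv\\
&=0.69684375+(2g-\tfrac1{16})u+\tfrac38u^2+u^3-u^4-\alpha(u^2+\tfrac12u-0.2875).
\end{align*}
On reaching $x=\frac14$ or $\eta=\frac14$ we would have $\dot x\dot\eta\le0$, and hence $\dot s^2\le K\le K(\frac14,-u)<\Psi(u)$. So neither line is reached while $\dot s>0$.

At a first zero of $\dot s$ we would have $\Psi\le0$ and $\ddot s\le0$. The function $\Psi$ is concave for $u\ge0.7$, and it is positive at $u=0.7$ and $u=1.2$. Hence $s\ge1.45$, so (\ref{kstar}) holds and $s<2$. But $\Psi-\frac32K_*$ is concave for $s\in[1.45,2]$, and its values at the two ends are at least
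\[
0.729-1.052\alpha-0.254g>0,\qquad 1.489-2.317\alpha-0.16g>0 .
\]
This contradicts $\Psi\le0\le K_*$. The same contradiction arises along a sequence of times if $s$ increases to a finite limit. So $s$ passes $2$ with $\dot s>0$. \qed

\subsection{Proof of Lemma \ref{barrier}(a)}

Put $\mu=-\lambda'-\lambda^2$. When $\rho=\lambda\dot y$ we have $\dot y^2=K/(1+X\lambda^2)$, and the derivative in question is
\[
\mathcal C=q+\mu\dot y^2+\lambda(g+\alpha y+2y^3-6Xy)=\mathcal C_0+X\mathcal D,
\]
where
\[
\mathcal C_0=6Y-\alpha+\mu K_0+\lambda(g+\alpha y+2y^3),\qquad
\mathcal D=-2-6\lambda y+\mu(6Y-X-\alpha-\lambda^2\dot y^2).
\]
We have $X\le0.2916$ in $N_+$ and $X\le0.0701$ in $N_-$. On the two half-lines where $\lambda\equiv0$, this gives $\mathcal C=q>0$. Four pieces remain.

\medskip\noindent\textbf{1. $N_+$ with $0\le y\le\frac5{12}$.}
Here $\mu\dot y^2\ge\nu K$, where $\nu=1.44-1.42\lambda^2$. The resulting lower bound for $\mathcal C$ decreases in $X$ and in $\alpha$. So we set $X=0.2916$ and check two vertices.

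At $(0.15,0)$ we have $K\ge0.871$ and $\nu\ge0.9288+1.2y$, and the last term of $\mathcal C$ is at least $-0.96y$. The bound exceeds $0.07$.

At $(0.44,0.94)$, expansion shows that the bound is at least
\[
0.27-1.96y+2.17y^2+9.94y^3-8.7y^4 .
\]
This is convex on the interval. At $y=0.21$ it exceeds $0.029$ and its slope has modulus below $0.06$, so it is positive.

\medskip\noindent\textbf{2. $N_+$ with $y\le0$.}
With $u=1.2\eta+1.1\eta^2$ we have $X\le0.2272e^{-u}$ and $\mu=0.74-1.1u$. Moreover
\begin{align*}
\mathcal C_0={}&0.74-1.32\eta+4.79\eta^2-1.2\eta^3-2.94\eta^4+1.32\eta^5+1.21\eta^6\\
&+g(0.6+2.58\eta-2.64\eta^2-2.42\eta^3)-\alpha(1+0.6\eta+1.84\eta^2-1.32\eta^3-1.21\eta^4).
\end{align*}

Suppose first that $\mu\ge0$, so $\eta\le0.41$. From $\mu\lambda^2\le0.3025$ and $\dot y^2\le1+2g\eta+6XY$ we get $-\mathcal D\le2.471-3.6\eta+0.74\alpha+0.605g\eta$. Using $X\le0.2272/(1+1.2\eta)$,
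\begin{align*}
-X\mathcal D&\le0.5615-1.49\eta+1.79\eta^2+0.169\alpha+0.14g\eta,\\
\mathcal C_0&\ge0.74-1.32\eta+3.8\eta^2+g(0.6+\eta)-\alpha(1+0.6\eta+1.84\eta^2).
\end{align*}
Since $\alpha\le0.15+0.31g$, these give $\mathcal C\ge0.003$.

Suppose next that $\mu\le0$, so $\eta\ge0.4$. The condition $K\ge0$ gives $\eta\le1.4$, whence $Y\le0.52u$. Also $6\lambda\eta\ge2$, so $\mathcal D\ge6\mu Y$ and
\[
-X\mathcal D\le0.78(u-0.335)^2e^{-u}\le3.12\,e^{-2.335}<0.31 .
\]
Division by $(\eta-1)^2$ gives $\mathcal C_0=v_0+v_1(\eta-1)+(\eta-1)^2Q(\eta)$, where
\begin{gather*}
v_0=2.6-1.88g-0.91\alpha,\qquad v_1=6.76-9.96g+4.52\alpha,\\
Q=1.21\eta^4+3.74\eta^3+(3.33+1.21\alpha)\eta^2+(1.72-2.42g+3.74\alpha)\eta+4.9-7.48g+4.43\alpha .
\end{gather*}
The polynomial $Q$ increases for $\eta\ge0.4$. At the first three vertices $Q(0.4)>0$, and $v_0-v_1^2/(4Q(0.4))$ exceeds $0.8$, $0.57$ and $0.34$, respectively. At $(0,0.94)$ we have $v_0=0.8328$ and $v_1=-2.6024$. There $Q\ge-1.56$ on $[0.4,1]$ and $Q\ge5.59$ beyond, so $\mathcal C_0\ge0.5$. In all cases $\mathcal C_0>0.31$.

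\medskip\noindent\textbf{3. $N_-$ with $y\ge0$.}
Here $Y\le1.24$, $\dot y^2\le1.05$ and $\mu=1-Y$. Thus
\begin{align*}
\mathcal C_0&=1+5Y-3Y^2+Y^3-g(3y-2y^3)-\alpha(1+2Y-Y^2)\\
&\ge(0.56-2.82y+4.12y^2)+y^3(1.88-2.56y+y^3),
\end{align*}
and both brackets are positive. For $y\ge1$ we have $\mathcal D\ge-2+6Y(2-Y)>0$. For $y\le1$ we have $\mathcal D\ge-2.511+11.461Y-4.95Y^2$. So $\mathcal D$ can be negative only if $y\le\frac12$, and in that case
\[
\mathcal C\ge0.3839-2.82y+4.923y^2+1.88y^3-2.91y^4 .
\]
On $[0,\frac12]$ this polynomial has second derivative above $6$. At $y=0.27$ it exceeds $0.0029$ and its slope has modulus below $0.021$. Hence it is at least $0.0029-0.021^2/12>0$.

\medskip\noindent\textbf{4. $N_-$ with $-0.7\le y\le0$.}
Here $0\le\lambda\le0.1225$. Write $\dot y^2=1+2g\eta+\epsilon$. Then $\epsilon\le0.045$, and $\epsilon\ge-0.039-0.57\eta^2$ for $\eta\le0.35$. We have
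\begin{gather*}
\mathcal C\ge M-\big[2X+\lambda^2\dot y^2+\lambda(\alpha\eta+2\eta^3)-(0.7-2\eta)\epsilon\big],\\
M=0.7-\alpha-2\eta+6\eta^2+g(2.1\eta-5\eta^2).
\end{gather*}
The square bracket is below $0.25$ for $\eta\le0.35$, and below $0.34$ for $\eta\ge0.35$. The function $M$ decreases in $\alpha$. At $(0.15,0)$ we have $M\ge0.38$. At $(0.44,0.94)$ we have $M=0.26-0.026\eta+1.3\eta^2$, which exceeds $0.259$ everywhere and $0.4$ for $\eta\ge0.35$. So $\mathcal C>0$. \qed

\subsection{Proof of Lemma \ref{barrier}(b)--(d)}

Put $m=\rho^2+X+\alpha$. Then
\[
\dot m=2\rho(6Y-m),\qquad \dot y^2=K_0+X(6Y-m).
\]
Let $\Theta=2(1+1.2|y|)^2$ and $S=\Theta-6Y=2+4.8|y|-3.12Y$, so that $R^2-\rho^2=\Theta-m$. In $N$ we have $|y|<1.8$, and so $0<S<3.85$. Since $2.92-3.12|y|+|y|^3>0$,
\[
\tfrac14S^2\ge S-1\ge1+1.88|y|-Y^2\ge K_0 .
\]

(b) At $\rho=R$ we have $\frac d{dt}(\Theta-m)\ge2RS-4.8\sqrt{\Theta/2}\,|\dot y|$, and $R^2\ge(0.78-X/2)\Theta$. It therefore suffices that $(0.78-X/2)S^2>2.88(K_0-XS)$. This follows from $S^2\ge4K_0$ and $0<S<5.76$.

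(c) If $\dot y=0$, then (\ref{cone}) gives $0<\rho<R$, so $K_0<XS$. At $y=0$ this would mean $1<2X$, which is false. In $N_-$ with $-0.7\le y\le0$, it contradicts $K_0\ge0.54$ and $XS\le0.27$.

(d) The function $G=\dot y^2-(1-2X)K_0=X(6Y+2K_0-m)$ is positive at the crossing, where $0<\rho<R$. Suppose it has a first zero with $y\le0.45$. Then $\dot y>0$ and $\rho>0$ up to that time, and at the zero
\[
\dot G=4X\big[\rho K_0-\dot y\,(g+\alpha y+2y^3-3y)\big].
\]
On $[0,0.45]$ we have $g+\alpha y+2y^3-3y<1-2.17y\le K_0$, and $6Y+K_0>0.8>\alpha+X$. The latter gives $\rho^2=6Y+2K_0-\alpha-X>K_0\ge\dot y^2$. Hence $\dot G>0$, which is impossible at a first zero. \qed

\end{document}
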